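\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fv}[1]{#1^{\diamond}}

\title{Decremental SPQR-trees for Planar Graphs in Linear Total Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure that maintains the SPQR-trees of a planar graph under any sequence of edge deletions and contractions in linear total time.

It answers $3$-vertex connectivity queries in $O(1)$ worst-case time. The amortized update time is $O(1)$, which is optimal and improves the $O(\log^2 n)$ bound of Holm, Italiano, Karczmarz, Łącki, and Rotenberg (ESA 2018). The same bounds follow for $3$-edge connectivity under edge deletions, where the previous update time was $O(\log n)$.
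\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps track of some property of a graph that changes over time. In the \emph{decremental} setting the graph only shrinks, and one measures the total time spent on a sequence of updates. The best possible outcome is a total time linear in the size of the input, together with constant query time.

For planar graphs under edge deletions, this has been achieved for connectivity one and two. Łącki and Sankowski~\cite{LS15} solved connectivity, Holm et al.~\cite{contract} solved $2$-edge connectivity, and Holm and Rotenberg~\cite{HR21} solved biconnectivity, even in minor-free graphs.

Connectivity three has lagged behind. For $3$-edge connectivity, the amortized update time went from $O(\log^2 n)$~\cite{GI96} to $O(\log n)$~\cite{contract}. For $3$-vertex connectivity, or \emph{triconnectivity}, the $O(\sqrt n)$ bound of the fully dynamic structure of Eppstein et al.~\cite{EGIS98} was improved to $O(\log^2 n)$ by Holm, Italiano, Karczmarz, Łącki, and Rotenberg~\cite{SPQR}. Their structure maintains the SPQR-tree~\cite{DT96} of every block and also supports contractions. To our knowledge this is still the best decremental bound. Later work on dynamic SPQR-trees concerns insertions~\cite{HR20,CR26}.

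The two logarithmic factors in~\cite{SPQR} have separate causes. Separation pairs are detected as $4$-cycles in the vertex-face graph, using a separator hierarchy of logarithmic depth. Moreover, when a triconnected component falls apart, the detection structure is rebuilt for all but its largest part, so an edge may take part in logarithmically many rebuilds.

\paragraph{Our results and techniques.}
We remove both factors. We maintain the SPQR-trees of a planar graph under deletions and contractions in linear total time, and answer triconnectivity queries in constant worst-case time (Theorems~\ref{thm:spqr} and~\ref{thm:tri}). We also get linear total time for decremental $3$-edge connectivity (Corollary~\ref{cor:edge}). The algorithms are deterministic and run on the word RAM. One detail of the representation differs from~\cite{SPQR}: the parent of a tree node is returned by a constant-time query instead of being stored. The constants in our bounds are large, and we do not optimize them.

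The first tool finds $4$-cycles without using separators, and it is never rebuilt. It orders the vertices and faces by level and summarizes short paths by a constant number of shortcuts per vertex or face. Such shortcuts go back to Kowalik and Kurowski~\cite{KK06}, and are closely related to fraternal augmentations~\cite{NO08,DT13} and generalized coloring numbers~\cite{KY03}. Their dynamic versions rest on low out-degree orientations~\cite{BF99}, for which recent work has reduced the amortized cost to $O(\log\log n)$~\cite{HW26,orient}. We need constant cost. We show that under contractions in a planar graph it suffices to raise the level of any vertex whose shortcut list overflows. The number of vertices that reach a level decreases geometrically, as in static peeling~\cite{BE10}.

The second tool finds the triconnected component that contains a given edge. It builds on the nested $r$-divisions of~\cite{LS15}. These do not directly support the virtual edges created by splits, and we show that only a small fraction of the splits need new edges at all.

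From~\cite{SPQR} we take the vertex-face graph approach, the idea of answering queries from the topmost node containing a vertex, and the reduction of one side of a split to a single edge by deletions and contractions.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} outlines the approach and states the two tools. Section~\ref{sec:spqr} maintains the SPQR-trees, and Appendix~\ref{app:tri} answers the queries. The tools are proved in Appendices~\ref{app:paths} and~\ref{app:locate}.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges and self-loops. Contracting a self-loop means deleting it. Two distinct vertices are \emph{triconnected} if they are joined by three internally disjoint paths, where parallel edges count as different paths. The \emph{blocks} of a graph are its self-loops, its bridges, and its maximal loopless biconnected subgraphs with at least two edges. A \emph{bond} consists of three parallel edges. A \emph{rigid} graph is a simple $3$-connected graph on at least four vertices.

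Let $G$ be a connected plane graph. We call its vertices and faces \emph{sites}. The \emph{vertex-face graph} $\fv G$ is the bipartite plane graph on the sites with one edge for each corner of $G$, joining the vertex and the face of that corner. We refer to the edges of $\fv G$ as \emph{corners} and to its faces as \emph{quads}. An edge $uv$ of $G$ with faces $f,g$ corresponds to a quad with boundary $u,f,v,g$, whose \emph{diagonals} are $\{u,v\}$ and $\{f,g\}$.

Deleting a non-bridge edge \emph{collapses} its quad: it identifies $f$ with $g$, the corner $uf$ with $ug$, and $vf$ with $vg$. Contracting a non-loop edge collapses the quad along the other diagonal. Incident sites stay incident under both operations. A simple $4$-cycle of $\fv G$ is \emph{separating} if it does not bound a quad. We use the following standard facts (see~\cite{quad} and~\cite[Section~2 and Appendix~C]{SPQR}).
\begin{enumerate}
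\item $G$ and its dual have the same vertex-face graph, and contraction in one is deletion in the other.
\item The blocks of the dual are the duals of the blocks. So the faces of a block $B$ can be identified with the faces of $G$ that border an edge of $B$. Two vertices, or two faces, lie together in at most one block.
\item If $G$ has at least two edges, then $\fv G$ is simple if and only if $G$ is loopless and biconnected.
\item\label{fact:sep} If $G$ is loopless and biconnected with at least three edges, then $\fv G$ has no separating $4$-cycle if and only if $G$ is a triangle, a bond, or rigid.
\end{enumerate}

An \emph{$r$-division} of a planar graph with $M$ vertices partitions its edges into $O(M/r)$ regions. Each region has $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other regions. It can be computed in linear time~\cite{Goodrich,KMS13}. We use two further results.

\begin{lemma}[Holm et al.~\cite{contract}]\label{lem:uf}
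A planar multigraph with $n$ vertices and $m$ edges can be maintained deterministically under contractions in $O(n+m)$ total time, so that the current endpoints of an edge are available in $O(1)$ worst-case time.
\end{lemma}

\begin{lemma}[Holm, de Lichtenberg, and Thorup~\cite{HLT01}]\label{lem:hlt}
A spanning forest of an $n$-vertex graph, initially without edges, can be maintained deterministically under edge insertions and deletions in $O(\log^2 n)$ amortized time per update.
\end{lemma}

We apply Lemma~\ref{lem:uf} to the initial graph and to its dual, each with an extra pendant edge at every vertex. This maps any initial site to the current site containing it in $O(1)$ time. All records below refer to sites in this way, so identifying two sites does not require renaming anything.

\section{Overview of Our Approach}\label{sec:overview}

Let $\Gamma$ be a loopless biconnected plane graph and $C$ a separating $4$-cycle of $\fv\Gamma$. To \emph{cut} along $C$ is to take the two sides of $C$ and close each with a new quad, its \emph{cap}. The results are the vertex-face graphs of two loopless biconnected plane graphs with at least three edges each. The edges that correspond to the caps are \emph{virtual}, and they are \emph{twins} of each other. The inverse operation is \emph{gluing}. Edges that are not virtual are \emph{real}.

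\begin{definition}
A \emph{split tree} of a block $B$ with at least three edges is a tree of triangles, bonds, and rigid graphs, called \emph{pieces}, that can be obtained from $B$ by repeated cutting. Two pieces are adjacent if they contain twin edges. A \emph{cluster} is a maximal subtree consisting only of triangles or only of bonds.
\end{definition}

The pieces that contain a given site form a subtree, and adjacent pieces share exactly the four sites of their twin quads. Gluing each cluster into one graph gives the \emph{SPQR-tree} of $B$, which is unique~\cite{HT73,DT96}. Its S-nodes, P-nodes, and R-nodes are the clusters of triangles, the clusters of bonds, and the rigid pieces. The corresponding graphs are their \emph{skeletons}. We maintain split trees, because pieces never have to be merged.

\paragraph{Detecting separating $4$-cycles.}
When an update identifies two sites $f$ and $g$, the new $4$-cycles come from paths of length four between them. We search for these paths with one structure on the whole graph. The difficulty is that the whole graph may contain a huge number of short cycles that are already reflected in the split trees. We therefore show the structure only some of the corners.

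A \emph{link} is a record that joins a vertex and a face incident in $G$. A walk $f,a,h,b,g$ is \emph{chordless} if $a$ is not incident with $g$ and $b$ is not incident with $f$. A set of links is \emph{thin} if any two distinct sites are joined by $O(1)$ walks of at most two links.

\begin{theorem}\label{thm:paths}
Let $G$ be a connected plane graph with $N$ edges, subject to deletions of non-bridges and contractions of non-loops. A set of links can be maintained under $k$ insertions and deletions with the following two features, provided that the set is thin whenever they are used.
\begin{enumerate}
\item[(a)] The walks of at most two links between two given distinct sites can be listed in $O(1)$ worst-case time.
\item[(b)] Whenever an update identifies sites $f$ and $g$, the structure first outputs a list of walks of four links from $f$ to $g$ that includes all chordless ones.
\end{enumerate}
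The total time, including all output in (b), is $O(N+k)$.
\end{theorem}

\paragraph{Locating pieces.}
Performing a cut takes constant time. Recording for every edge which side it went to would cost $O(\log N)$ amortized time per edge with the usual smaller-half rule. The second tool avoids this.

\begin{theorem}\label{thm:locate}
Consider a collection of loopless biconnected plane graphs with at least three edges each, initially a single graph with $N$ edges. It may be changed by deleting or contracting an edge so that the graph remains of this kind, by cutting a graph along a given separating $4$-cycle, or by discarding a graph. In $O(N)$ total time one can maintain a one-word \emph{tag} for each graph, inherited by both results of a cut. Given an edge, the tag of its graph can be read or changed in $O(1)$ worst-case time.
\end{theorem}

\paragraph{Maintaining SPQR-trees.}
We root the split trees so that each site has at most one piece, its owner, in which it is not shared with the parent. The links are the corners of rigid pieces that are not shared with the parent. This choice turns out to be thin. It changes by only $O(1)$ links per cut, and it misses at most four of the corners needed in any update. Owners also provide the constant-time queries.

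\begin{theorem}\label{thm:spqr}
There is a deterministic data structure that is initialized on a planar graph with $n$ vertices and $m$ edges, and processes any sequence of edge deletions and contractions, in $O(n+m)$ total time. It maintains a rooted SPQR-tree of each block with at least three edges. All skeletons are stored as linked structures in which each virtual edge points to its twin. In $O(1)$ worst-case time it returns the endpoints of a skeleton edge, the node containing a skeleton edge, and the type and parent of a node.
\end{theorem}

\begin{theorem}\label{thm:tri}
Within the same total time, the data structure decides in $O(1)$ worst-case time whether two given vertices are triconnected.
\end{theorem}

\section{Decremental SPQR-trees}\label{sec:spqr}

We begin with three simplifications. First, we subdivide every edge twice, embed the resulting simple graph, and extend it to a triangulation on at least four vertices. This takes linear time and gives a rigid graph with $N=O(n+m)$ edges. We initialize on this graph, whose split tree is a single piece, and recover the input by ordinary deletions and contractions.

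Second, we ignore requests to delete a bridge. A bridge never lies on a cycle again, so keeping it affects neither the other blocks nor triconnectivity. The maintained plane graph $G$ therefore stays connected.

Third, everything below is symmetric in vertices and faces, with triangles and bonds exchanged. Hence it suffices to describe the deletion of a non-bridge.

\paragraph{Invariants.}
Each piece is stored as its vertex-face graph. A quad points to its four corners, and a corner points to its two quads. A block with at most two edges counts as a single \emph{trivial} piece and is stored directly.

Every block has a distinguished \emph{root corner}, and its split tree is rooted at a piece containing this corner. The \emph{gate} of the root piece is the root corner. The gate of any other piece is the boundary of the quad whose twin is in its parent. A piece \emph{owns} those of its sites that are not on its gate. Thus, within a block, the two sites of the root corner are owned by no piece, and every other site is owned exactly by the topmost piece containing it. We say that the block owns these other sites. We maintain two invariants.
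\begin{enumerate}
\item[(I1)] No site is owned by two blocks. Each owned site points to a corner incident with it in the piece that owns it.
\item[(I2)] The links are exactly those corners of rigid pieces that are not on the gate of their piece.
\end{enumerate}
The nontrivial pieces are kept in the structure of Theorem~\ref{thm:locate}, and each is tagged with a record of its type and gate. So we can find the piece of a corner, and the owner of a site, in $O(1)$ time. We can also test in $O(1)$ time whether a piece contains a site, since the site must then be on its gate or be owned by it.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be a rigid piece and let $x,y$ be distinct sites of $\Gamma$.
\begin{enumerate}
\item[(a)] They have at most two common neighbors in $\fv\Gamma$. If they have two, the four sites bound a quad.
\item[(b)] If they are incident in $G$, they are adjacent in $\fv\Gamma$.
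\end{enumerate}
\end{lemma}
\begin{proof}
Two common neighbors give a $4$-cycle, which bounds a quad by Fact~\ref{fact:sep}. Three would give three quads covering the sphere, whereas $\Gamma$ has at least six edges.

For (b), let $x$ be the vertex and let $B$ be the block of $\Gamma$. The face $y$ of $G$ lies inside the corresponding face of $B$, so $x$ is on the boundary of the latter. Hence $xy$ is a corner of $B$, and so of some piece. If that piece is not $\Gamma$, then $x$ and $y$ both lie on the quad of $\Gamma$ that leads towards it, and they are adjacent there.
\end{proof}

\begin{lemma}\label{lem:thin}
Under (I1) and (I2), the set of links is thin. It remains thin if four links are added.
\end{lemma}
\begin{proof}
Since $\fv\Gamma$ is simple for a rigid piece $\Gamma$, a corner with both ends on the gate belongs to the gate. So every link lies in the owner of one of its ends, and two sites are joined by at most two links.

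Consider a walk $x,w,y$ of two links with $x\ne y$. Suppose first that both links lie in one piece. If $x$ and $y$ were both on its gate, they would form a diagonal of the gate, and by Lemma~\ref{lem:rigid}(a) both links would belong to the gate. So the piece owns $x$ or $y$. This leaves two choices of piece, with at most two walks in each.

Suppose next that the links lie in different pieces. One of these does not own $w$. It therefore owns $x$ or $y$ and has $w$ on its gate. This leaves at most eight choices of $w$, with at most four walks through each.

Finally, each added link lies on $O(1)$ walks of at most two links between two given sites.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $\Gamma$ be a rigid piece and let $e=uv$ be an edge of $\Gamma$ with faces $f,g$. Every separating $4$-cycle of $\fv{(\Gamma-e)}$ is the image of a chordless walk $f,a,h,b,g$ in $\fv\Gamma$ that uses no corner of the quad of $e$.
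\end{lemma}
\begin{proof}
A $4$-cycle that is the image of a $4$-cycle of $\fv\Gamma$ bounds a quad. Any other $4$-cycle has the form $F,a,h,b$, where $F$ is the merged face and neither $f$ nor $g$ is adjacent to both $a$ and $b$ in $\fv\Gamma$. Up to symmetry, $a$ is adjacent to $f$ but not $g$, and $b$ is adjacent to $g$ but not $f$. The walk is chordless by Lemma~\ref{lem:rigid}(b). It avoids $u$ and $v$, and every corner of the quad of $e$ contains one of them.
\end{proof}

\paragraph{Deletion.}
Let $e$ be an edge of a block $B$, with faces $f\ne g$ that are about to merge into $F$. No other block contains both $f$ and $g$, so the other blocks do not change. If $B$ has at most two edges, we identify $f$ with $g$, ignore the output of Theorem~\ref{thm:paths}, and update $B$ directly. If an edge remains, it keeps the root corner.

Otherwise, call a piece \emph{affected} if it contains both $f$ and $g$. The affected pieces form a subtree. Call an edge \emph{doomed} if it is $e$ or a virtual edge between two affected pieces. Doomed edges have the faces $f,g$. In a triangle all three edges have the same two faces, while in a bond or a rigid piece no two edges do. There are thus two cases.

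\emph{Case 1: $e$ is not in a triangle.} Then its piece $\nu_1$ is the only affected piece, and $B_1=B-e$ is a block.

\emph{Case 2: $e$ is in a triangle.} Then the affected triangles form one cluster. Its skeleton is a path $x_0x_1\dots x_k$ closed into a cycle by $e$. Each edge $x_{j-1}x_j$ is either real, or the twin of the doomed edge of an affected bond or rigid piece $\nu_j$. The blocks of $B-e$ are $B_1,\dots,B_k$. In the first situation $B_j$ is the bridge $x_{j-1}x_j$. In the second it is obtained by gluing the pieces on the side of $\nu_j$ and removing the doomed edge. These blocks all share $F$, the blocks $B_j$ and $B_{j+1}$ share $x_j$, and no other sites are shared.

The update proceeds as follows.
\begin{enumerate}
\item \emph{Find the affected pieces} by a search from $e$ across doomed edges.

\item \emph{Collect candidates.} If the topmost affected piece is rigid, add the corners of its gate as temporary links. Identify $f$ with $g$ and obtain the walks of Theorem~\ref{thm:paths}(b). A \emph{candidate} is an output walk whose four links lie in one affected rigid piece and not on its doomed quad.

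\item \emph{Remove the doomed edges.} Discard the affected triangles, turning their real edges other than $e$ into bridges. Collapse the doomed quad of each $\nu_j$.

\item \emph{Choose roots.} In Case 1 keep the root, and put $t=1$. In Case 2, if the root piece was on the side of some $\nu_j$, put $t=j$ and keep it as the root of $B_t$. Otherwise the old root corner has become $x_iF$ for some $i$; choose a block $B_t$ containing $x_i$ and give it the root corner $x_iF$. Give $B_j$ the root corner $x_jF$ for $j<t$, and $x_{j-1}F$ for $j>t$. Each root corner assigned in this step lies in a bridge or in $\nu_j$, which becomes the root piece of its block.

\item \emph{Dissolve bonds.} A bond $\nu_j$ now has two edges. If both are real, it becomes a trivial piece. Otherwise discard it. If one edge is real, the twin of the other takes over as that real edge. If both are virtual, their twins become twins of each other. If the discarded piece was the root, a neighbor becomes the root with the same root corner.

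\item \emph{Cut.} Process the candidates, which are now closed walks, one at a time. For each of the four corner records of a candidate, find the piece $\nu$ that currently contains it. Try to assemble the closed walk in $\nu$ from those of the four records that lie in $\nu$ and from the gate of $\nu$. If this gives a separating $4$-cycle, cut along it. The side containing the old gate quad, or a side containing the root corner, becomes the parent and keeps the existing corner records. The other side receives copies, which form its gate.

\item \emph{Restore} the links required by (I2) and the pointers required by (I1).
\end{enumerate}

\begin{lemma}\label{lem:correct}
The update yields a rooted split tree for each new block with at least three edges, and it preserves (I1) and (I2).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:thin}, Theorem~\ref{thm:paths} applies in Step 2. The gate of every affected piece except the topmost one bounds a doomed quad. So in Step 2, each corner of an affected rigid piece that is not on its doomed quad is a link. By Lemma~\ref{lem:cycles}, every separating $4$-cycle present after Step 5 is a candidate.

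During Step 6, every corner of a piece that descends from a rigid $\nu_j$ is either a record that existed before this step or lies on the gate of its piece. This follows by induction from the way records are assigned in a cut. Suppose that a cycle $C$ is separating in some piece at the end. Then it was separating in all earlier versions of that piece, so it is a candidate. When it was processed, it had a corner off the gate, because a gate contains no separating cycle. The test therefore examined the right piece and found all four corners. No other piece contained $C$, since otherwise $C$ would bound a shared quad. So we cut along $C$, and from then on it bounded a quad wherever it occurred. This is a contradiction. By Fact~\ref{fact:sep}, every nontrivial piece is now a triangle, a bond, or rigid.

If the side of $\nu_j$ did not contain the old root, then $\nu_j$ was its topmost piece. Hence Step 4 leaves the gates of all unaffected pieces unchanged. Steps 5 and 6 also keep the trees correctly rooted.

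For (I1), note that $B_t$ has the image of the old root corner. A site shared by two new blocks lies on the root corner of the one farther from $B_t$, and $F$ lies on the root corner of every $B_j$ with $j\neq t$. So each site is owned by at most one new block, and the sites of the old root corner are owned by none. This proves (I1) for all sites except $F$.

A root corner contains only one face, so $B$ owned at least one of $f$ and $g$. If it owned both, no block outside $B$ owns $F$, and at most one new block does. If it owned only $g$, then no new block owns $F$. Outside $B$, no block owned $g$ and at most one owned $f$. The same argument covers the direct update of a block with at most two edges. Step 7 restores the pointers and (I2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spqr}]
We bound the time and then show how to access the SPQR-nodes.

\emph{Running time.} Give a nontrivial piece with $p$ edges the weight $p-2\ge1$. The total weight is initially $N-2$. A cut preserves it, and each affected piece lowers it by one. So there are at most $N$ affected pieces over all updates. Each cut adds a piece, and the pieces that are discarded, made trivial, or still present account for distinct units of weight. So there are at most $N$ cuts.

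Links and ownership change only on doomed quads, on old and new gates of the pieces touched in Steps 2--6, and in pieces of constant size that are created or discarded. In each case the new owner of a site is either a piece just touched, or an untouched piece to which we already have a pointer. Step 7 thus costs $O(1)$ operations per affected piece and per cut. In particular there are $O(N)$ link updates in total, and by Theorem~\ref{thm:paths} there are $O(N)$ output walks. Each is handled in $O(1)$ time, apart from the cost charged to Theorem~\ref{thm:locate}. The total time is $O(N)$.

\emph{Skeletons.} The skeleton of an R-node is the piece itself. For a cluster we keep the cyclic list, in embedding order, of those edges that have no twin within the cluster. A new triangle or bond starts with a list of three edges. When two clusters of the same kind become adjacent, we splice their lists at the twin edges and drop these two. The affected triangles form a whole cluster, whose list is discarded.

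When a bond is dissolved, its doomed edge is removed from the list. If exactly one of its other two edges is on the list, the twin of the remaining edge replaces it. If both are, the cluster disappears. Each of these changes takes $O(1)$ time.

\emph{Nodes.} We identify a node with its topmost piece. The parent of the node is then the node containing the twin of that piece's gate quad. It remains to find the topmost piece of a cluster from any of its pieces.

Consider a cluster of bonds on the vertices $x,y$; triangles are symmetric. The pieces containing both $x$ and $y$ are the bonds of the cluster and its neighbors. The topmost such piece $\nu$ owns $x$ or $y$. Conversely, a piece that contains both and owns one is topmost. So we find $\nu$ by testing the two owners. If $\nu$ is a bond, it is the answer. Otherwise $\nu$ has a unique edge $xy$, and its twin lies in the piece we want.

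In a triangle we find this edge by inspection. Let $\nu$ be rigid, and say that it owns $x$. The quad of $xy$ has a boundary path $x,w,y$, in which $xw$ is a link and $wy$ is a link or a gate corner. So $xw$ is either the first link of a two-link walk from $x$ to $y$, or a link from $x$ to a site on the gate. We list these $O(1)$ links by Theorem~\ref{thm:paths}(a) and inspect the quads next to those that lie in $\nu$.
\end{proof}

\appendix

\section{Decremental Triconnectivity}\label{app:tri}

Two distinct vertices are triconnected if and only if some P-node or R-node contains both (see~\cite[Appendix~A]{SPQR} or~\cite{CR26}). Equivalently, some bond or rigid piece contains both.

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Let $u\neq v$ be the query vertices. If some piece contains both, then the topmost such piece $\nu$ owns one of them. Indeed, a root corner has only one vertex, and the sites of any other gate also lie in the parent. We find $\nu$, or learn that it does not exist, by testing the owners of $u$ and $v$.

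If $\nu$ does not exist or is trivial, the answer is no. If $\nu$ is a bond or rigid, the answer is yes. If $\nu$ is a triangle, any other piece containing $u$ and $v$ lies beyond its edge $uv$. If this edge is real, the answer is no. Otherwise consider the piece of its twin. If that piece is a bond or rigid, the answer is yes. If it is a triangle, it has no second edge $uv$, so no further piece contains both vertices and the answer is no.
\end{proof}

The next result uses a reduction in the style of Galil and Italiano~\cite{GI91}.

\begin{corollary}\label{cor:edge}
A planar graph with $n$ vertices and $m$ edges can be maintained under edge deletions in $O(n+m)$ total time, so that pairwise $3$-edge connectivity queries take $O(1)$ worst-case time.
\end{corollary}
\begin{proof}
Remove the self-loops. Replace each vertex $v$ by a wheel with center $v$ and one rim vertex for each incident edge, in embedding order. For degree at most two, use a complete graph on the center and these vertices. Each original edge now joins two rim vertices, and deleting it is a single deletion. The new graph is planar and has linear size.

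An edge cut of size at most two between $u$ and $v$ gives a vertex cut of the same size between their centers, by taking one end of each edge. Conversely, take a vertex cut of size at most two between the centers. What remains of each wheel is connected or empty. So the at most two original edges attached to the removed vertices separate $u$ from $v$. By Menger's theorem, $u$ and $v$ are $3$-edge connected exactly when their centers are triconnected.
\end{proof}

\section{Detecting $4$-Cycles in Linear Total Time}\label{app:paths}

In this section we prove Theorem~\ref{thm:paths}. We first describe the data structure, then bound the number of level changes, and finally show how walks are listed.

Each site has a \emph{level}, initially $0$, and a distinct identifier. Sites are ordered by level, with ties broken by identifier. When two sites are identified, the result takes the level and identifier of the higher one.

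An \emph{arc} has two end sites, a \emph{length} $\ell\in\{1,2,3,4\}$, and a nonempty \emph{bag}, stored as a circular doubly linked list with a header. An arc is either \emph{pending} or \emph{filed}. A filed arc has distinct ends and is stored in the list $L_\ell(x)$ of its lower end $x$. Its other end is its \emph{head}.

The bag of an arc of length $1$ holds links between its ends. The bag of an arc of length $\ell\ge2$ holds \emph{forks}. A fork is a pair of arcs, filed at a common site, whose lengths sum to $\ell$ and whose heads are the two ends of the arc. Choosing one element from each bag recursively \emph{expands} an arc into a walk of $\ell$ links. The interior sites of this walk are lower than both ends.

Define constants $\Delta_1,\dots,\Delta_4$ by
\[
D_\ell=\sum_{j<\ell}\Delta_j,\qquad \Delta_\ell=6000\,(1+D_\ell)^3 .
\]
We maintain the following invariants.
\begin{enumerate}
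\item[(A1)] $|L_\ell(x)|\le\Delta_\ell$ for every site $x$ and length $\ell$.
\item[(A2)] Every link is in exactly one bag. Every pair of arcs filed at a common site, with distinct heads and total length at most $4$, is a fork in exactly one bag. As an exception, the fork may be absent if the total length is $3$ and the heads are incident in $G$.
\end{enumerate}
Each arc keeps pointers to the $O(1)$ forks containing it. To \emph{unfile} an arc, we remove it from its list and destroy these forks. An arc whose bag becomes empty is unfiled, if necessary, and destroyed. This may cascade, but only to longer arcs.

Inserting a link creates a pending arc whose bag holds that link. Deleting a link removes it from its bag. To identify two sites, we unfile all arcs at the lower one and make them pending; the new site takes over the lists of the higher one.

After each operation we repeat the following until no arc is pending. Take a pending arc $\alpha$, of length $\ell$ and with lower end $x$, and apply the first rule that fits.
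\begin{enumerate}
\item If the ends of $\alpha$ coincide, destroy it together with the forks in its bag.
\item If an arc of $L_\ell(x)$ has the same ends, append the bag of $\alpha$ to its bag and destroy $\alpha$.
\item If $|L_\ell(x)|<\Delta_\ell$, file $\alpha$. For every arc $\beta$ filed at $x$ with a different head and with length at most $4-\ell$, create a pending arc whose bag holds the fork $\{\alpha,\beta\}$.
\item If two arcs of $L_\ell(x)$ have the same head, which can happen after identifications, unfile one, append its bag to the bag of the other, and destroy it.
\item Otherwise \emph{promote} $x$: unfile all arcs at $x$, make them pending, and increase the level of $x$ by one.
\end{enumerate}
These rules preserve (A1) and (A2). A filed arc stays at its lower end, because sites only move up in the order and the arcs at a site are unfiled whenever it moves.

\begin{lemma}\label{lem:work}
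The total work is $O(N+k+P)$, where $P$ is the number of promotions.
\end{lemma}
\begin{proof}
A link insertion, an identification, or a promotion makes $O(1)$ arcs pending. Rule 3 files a pending arc and creates $O(1)$ pending arcs of greater length. By induction on the length, arcs become pending $O(N+k+P)$ times. This also bounds the number of arcs and forks ever created. Each application of a rule ends a pending period, destroys an arc, or is a promotion. It takes $O(1)$ time, plus $O(1)$ for each destroyed arc or fork.
\end{proof}

We now come to the main step. Let $P_0=O(N)$ be the initial number of sites, and let $P_i$ be the number of promotions to level $i$ in some finite prefix of the execution. The proof maintains a subgraph that is closed under certain short paths. Related closure arguments appear in the static setting in~\cite{Drange}, and for paths of length two in the potential analysis of~\cite{SPQR}.

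\begin{lemma}\label{lem:levels}
$P_{i+1}\le P_i/2$ for every $i\ge0$.
\end{lemma}
\begin{proof}
Let $H$ be the initial vertex-face graph, where in each quad we draw the diagonal along which that quad is later collapsed, if any. This graph is plane, and it is used only in the analysis. Each identification of two sites is a contraction of a non-loop edge of $H$. We perform these contractions and keep all loops and parallel edges. The vertices of $H$ are then the current sites, and the ends of every link are adjacent in $H$.

Fix $i$. We maintain a subgraph $A$ of $H$ that contains all sites of level at least $i$. When a site is promoted to level $i$, we add it to $A$ as an isolated vertex unless it is already there. For $i=0$ we add all sites at the start. An identified site belongs to $A$ if one of its two constituents did.

We consider the facial walks of each component of $A$ separately. An isolated vertex has one facial walk, of length $0$. At a vertex $x$ there are $\max\{1,\deg_A x\}$ \emph{angles} between consecutive edges of $A$, and each is a position on a facial walk.

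An \emph{ear} is a path in $H$ of length at most $4$ whose two distinct ends are in $A$, and which has no other vertex and no edge in $A$. It meets each end in an angle. If its ends are in the same component of $A$, then by planarity the two angles lie on the same facial walk. We call an ear \emph{local} if its angles are at distance at most $9$ along a common facial walk. Just before each promotion from level $i$ to $i+1$, we add non-local ears to $A$, one at a time, until none is left.

\emph{Few ears are added.} Write $z^+=\max\{z,0\}$ and let
\[
\Phi=18\cdot(\text{number of components of }A)+\sum_{\text{facial walks }W}(|W|-9)^+ .
\]
Adding an isolated vertex raises $\Phi$ by $18$. Consider adding a non-local ear of length $\ell\le4$.
\begin{itemize}
\item If its ends are in one component, a walk of length $a+b$ with $a,b\ge10$ is replaced by walks of lengths $a+\ell$ and $b+\ell$. So $\Phi$ changes by $2\ell-9\le-1$.
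\item Otherwise two components merge, and walks of lengths $a$ and $b$ are replaced by one of length $a+b+2\ell$. So $\Phi$ changes by at most $9+2\ell-18\le-1$.
\end{itemize}
A contraction in $H$ never raises $\Phi$. If the contracted edge is in $A$, walks only get shorter. If one of its ends is outside $A$, nothing changes. In the remaining case two vertices of $A$ are identified across a face. This either splits a walk into two of the same total length, or merges two components and concatenates two walks. The first does not raise $\Phi$, and the second changes it by at most $9-18$.

Since $\Phi\ge0$, at most $18P_i$ ears are ever added. So at most $72P_i$ edges, with $144P_i$ edge ends, ever enter $A$.

\emph{A promoted site has large degree in $A$.} Suppose that $x$ is promoted from level $i$ because $L_\ell(x)$ is full. Since Rule 4 did not apply, the list has $\Delta_\ell$ distinct heads. They are higher than $x$, so they belong to $A$. Expand each of these arcs into a walk from $x$ to its head $y$, and let $z$ be the first site of $A$ on the walk after the start. Then $z\ne x$, as interior sites are lower than $x$.

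The part of the walk from $x$ to $z$ yields either an edge of $A$ or an ear, and all ears are now local. Local ears leaving a given angle can end at no more than $18$ sites. So there are at most $19\max\{1,\deg_A x\}$ possibilities for $z$.

Each interior position of an expanded walk is the common site of one fork in the expansion. That fork contains a filed arc of length less than $\ell$ that leads to a later position on the walk. Hence $y$ is reached from $z$ by following at most three filed arcs of length less than $\ell$. By (A1), this gives at most $(1+D_\ell)^3$ possibilities for $y$ per site $z$. Therefore
\[
6000\,(1+D_\ell)^3=\Delta_\ell\le19\max\{1,\deg_A x\}\,(1+D_\ell)^3 ,
\]
and so $\deg_A x\ge288$.

Charge the promotion to the ends of $A$-edges at $x$. From now on these ends lie at a site of level greater than $i$, so they are never charged again. Thus $288P_{i+1}\le144P_i$.
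\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
By Lemma~\ref{lem:levels}, every prefix of the execution contains at most $P_0$ promotions. By Lemma~\ref{lem:work}, the rules terminate and take $O(N+k)$ total time. It remains to list the walks. This is always done when no arc is pending.

Consider a path of at most four links whose interior sites are lower than both ends, and which has no subpath of length $3$ with incident ends. We claim that it is an expansion of a filed arc. For length $1$ this is (A2). For a longer path, split it at its highest interior site. By induction the two halves are expansions of arcs filed at that site, and by (A2) their fork is in some bag.

A \emph{route} between $x$ and $y$ is a pair of chains of filed arcs, one starting at $x$ and one at $y$, that end at a common site. Each chain follows arcs towards their heads and may be empty. By (A1), there are $O(1)$ routes of total length at most $4$, and we find them in $O(1)$ time.

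Take a path of at most two links, or a chordless walk of four links, which is necessarily a path. Walking from either end to its highest site, break it at every site that is higher than all earlier ones. The claim applies to each segment. Hence the path is an expansion of a route.

Distinct expansions of an arc are distinct walks. So by thinness, an arc of length at most $2$ has $O(1)$ expansions. For (a) we expand all routes of length at most $2$, which takes $O(1)$ time.

For (b) we output all expansions of all routes of length $4$ between $f$ and $g$. A fork of length $3$ has $O(1)$ expansions. A fork of length $4$ has $O(1)$ expansions, or $O(1)$ for each fork in the bag of the arc of length $3$ that it contains. Each arc of length $3$ is encountered $O(1)$ times, since it lies in $O(1)$ routes and $O(1)$ forks. The time is therefore $O(1)$ plus a constant times the total size of the bags of the encountered arcs of lengths $3$ and $4$.

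We pay for this by destroying these arcs and the forks in their bags. An encountered arc of length $4$ joins $f$ and $g$, so its ends are about to coincide. An encountered arc of length $3$ joins one of $f,g$ to a site that has a link to the other, so its ends are about to become incident. In both cases (A2) holds after the identification. Each fork is destroyed only once, so the total time for (b) is $O(N+k)$.
\end{proof}

\section{Locating Pieces}\label{app:locate}

In this section we prove Theorem~\ref{thm:locate}. We may assume that $N$ exceeds a suitable constant. Put
\[
\lambda(W)=\lceil\log^8W\rceil,\qquad s=\lambda(\lambda(N))=\Theta((\log\log N)^8).
\]

A \emph{tag structure} for a graph stores one tag per connected component. Given a vertex, the tag of its component can be read or changed in $O(1)$ worst-case time. When a deletion splits a component, both parts inherit the tag. Note that we can test whether two vertices are connected by temporarily changing a tag. An \emph{insertion} adds an edge inside a component, or attaches a new vertex by one edge.

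The following lemma adapts the construction of Łącki and Sankowski~\cite{LS15} to tags and a limited number of insertions.

\begin{lemma}\label{lem:tags}
After $O(N)$ preprocessing, shared by all instances, the following tag structures exist.
\begin{enumerate}
\item[(a)] For a graph that never has more than $O(s)$ vertices, one with linear initialization time and $O(1)$ time per deletion or insertion.
\item[(b)] For a planar graph of maximum degree $3$ with $M=O(N)$ vertices, one that handles any deletions and $k\le M$ insertions in $O(M+k\log^8M)$ total time.
\end{enumerate}
\end{lemma}
\begin{proof}
We say that a structure has an \emph{alarm} for a vertex set $T$ if it reports every deletion that disconnects two vertices of $T$.

\emph{Tables.} For (a), store the adjacency matrix in one word. A table of size $2^{O(s^2)}=N^{o(1)}$ gives, for each graph and vertex, the bit mask and the smallest vertex of its component. Store each tag at that smallest vertex. Intersecting masks provides an alarm for any set $T$.

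\emph{Explicit structure.} For an arbitrary graph, let each vertex point to a record for its component. Detect splits by Lemma~\ref{lem:hlt}, traverse the two trees in parallel, and move the smaller one to a new record. Let $\mu$ be the initial size plus the number of updates. Insertions never join two existing components, so the potential $\sum_C|C|\log|C|$ over the components bounds the number of moves by $O(\mu\log\mu)$. The total time is $O(\mu\log^2\mu)$. Counting the vertices of $T$ in each record provides an alarm.

\emph{Combining parts.} Suppose that a graph is an edge-disjoint union of parts $R_j$. Each part has a set $T_j$ of \emph{terminals}, which includes all vertices it shares with other parts, and a tag structure with an alarm for $T_j$. Let $\tau=\sum_j|T_j|$.

The \emph{summary graph} has all terminals, together with one \emph{hub} for each component of a part that contains terminals. The hub is adjacent to those terminals. Two terminals are connected in the summary graph exactly when they are connected in the whole graph. We keep the summary graph in the explicit structure. Within a part, a component with terminals is tagged with its hub, and the user's tag is stored in the summary graph. A component without terminals carries the user's tag itself. Reading and changing tags takes $O(1)$ time.

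Suppose that a deletion splits a component of $R_j$ without raising the alarm. If the component has a hub, we test one of its terminals to find the side without terminals, and copy the user's tag to that side. This takes $O(1)$ time.

If the alarm is raised, we test all of $T_j$ to find the terminals of the two sides. We attach a new hub to the smaller set and then detach that set from the old hub. Only the last of these deletions can disconnect the summary graph, which gives an alarm for any set of terminals.

Part $R_j$ raises fewer than $|T_j|$ alarms, and each of its terminals changes hub $O(\log\tau)$ times. Apart from the structures of the parts and $O(1)$ time per deletion, the total cost is
\begin{equation}\label{eq:combine}
O\Bigl(\sum_j|T_j|^2+\tau\log^3\tau\Bigr).
\end{equation}

\emph{Proof of (b).} Put $r=\log^6M$ and $r'=\log^6r$. Compute an $r$-division. For a region with boundary $T$, compute an $r'$-division of the region. Its parts have $O(s)$ vertices, so we handle them by tables. As terminals take their boundary vertices and the vertices of $T$ that they contain. Every vertex lies in at most three parts, so
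\[
\sum_j|T_j|^2=O(r+r'\sqrt r)=O(r),\qquad \tau=O(r/\log^3r).
\]
By~\eqref{eq:combine}, each region gets a tag structure with an alarm for $T$ and total time $O(r)$.

Now combine the regions, with their boundary vertices as terminals. Here $\sum_j|T_j|^2=O(M)$ and $\tau=O(M/\log^3M)$, so the total time is $O(M)$.

Insertions are performed in the top-level summary graph. If an endpoint is not yet there, we first move its entire region into the summary graph. We insert each component of the region in search order, starting from a terminal if it has one. Otherwise we start from a new isolated vertex that receives the component's tag. We then detach the hubs of the region, and perform all later deletions in that region directly in the summary graph. This accounts for $O(r)$ updates of the explicit structure per insertion, and hence for $O(k\log^8M)$ additional time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locate}]
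For a connected plane graph $\Gamma$, define a planar cubic graph $Y(\Gamma)$ as follows. Each quad becomes a $4$-cycle, its \emph{ring}, with one vertex for each side of the quad. Each corner becomes a \emph{connector} edge between the two ring vertices that represent it.

We represent $\Gamma$ by a connected component, in some tag structure, that is a copy of $Y(\Gamma)$ with subdivided connectors. Each edge of $\Gamma$ points to its ring, and so it has access to the tag. A collapse of a quad is simulated by deleting two opposite edges of its ring. The two remaining ring edges concatenate the connectors of the corners that are identified. This preserves the representation whenever we delete a non-bridge or contract a non-loop in a connected plane graph with at least two edges.

Recall that a graph with $p$ edges has weight $p-2$, and that cuts preserve the total weight. The graphs are divided into \emph{groups}, each with its own tag structure. A group is created for a single graph, and its \emph{size} $W$ is the weight of that graph at that time. It uses Lemma~\ref{lem:tags}(a) if $W\le s$, and Lemma~\ref{lem:tags}(b) otherwise. We start with one group. A discarded graph is simply left in its tag structure. There are two ways to perform a cut.

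\emph{Cutting in place.} On each of the four connectors that cross the cycle, choose one edge and attach a new vertex to each of its two ends. On each side, join the four new vertices into a ring for the cap. Then delete the four chosen edges. This takes $16$ insertions and $4$ deletions, and both results stay in the group.

\emph{Moving one side out.} Let $\Gamma_1$ and $\Gamma_2$ be the results of cutting $\Gamma$, and let $e_0=ab$ be the new virtual edge of $\Gamma_2$. Create a new group for $\Gamma_2$ and copy the tag.

In the old group we turn the representation of $\Gamma$ into one of $\Gamma_1$ without any insertion. Take a spanning tree $T$ of the connected graph $\Gamma_2-e_0$, and an edge $e_1$ on its path from $a$ to $b$. Simulate in $\Gamma$ the deletion of all edges of $\Gamma_2-e_0$ outside $T$, none of which is a bridge. Then simulate the contraction of all edges of $T-e_1$, none of which is a loop. The resulting plane graph is $\Gamma_1$ with $e_1$ in the place of the new virtual edge. That edge takes over the ring of $e_1$. The number of steps is proportional to the weight of $\Gamma_2$.

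\emph{Choosing between them.} A group of size $W\le s$ always cuts in place. It performs at most $W$ cuts, so its tag structure always has $O(s)$ vertices, and its total time is $O(W)$.

In a group of size $W>s$, we explore the two sides of the cycle in parallel. We stop when one side is exhausted or both are known to have weight at least $\lambda(W)$. If a side has weight below $\lambda(W)$, we move it out. Otherwise we cut in place.

Consider the sum of $(w/\lambda(W)-1)^+$ over the weights $w$ of the graphs in such a group. It starts at no more than $W/\lambda(W)$, never increases, and drops by one with each cut in place. So there are at most $W/\lambda(W)$ cuts in place, and each costs $O(\lambda(W))$ for the exploration and the insertions. The sides that are moved out have total weight at most $W$. Hence this group also takes $O(W)$ time, not counting the groups it creates.

Finally, the groups created by the first group have size below $\lambda(N)$. The groups that they create have size below $\lambda(\lambda(N))=s$, and create no further groups. So there are at most three generations of groups, each of total size at most $N$. The total time is $O(N)$.
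\end{proof}

\end{document}
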